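\documentclass[10pt,a4paper]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assump}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}

\begin{document}
\title{Measure estimation on a manifold explored by a hypoelliptic diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
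\maketitle

\begin{abstract}
A diffusion is observed up to time $T$ on a closed manifold of dimension $d\ge4$. For elliptic generators, the Wasserstein rate of the occupation measure and the minimax rate for estimating the invariant measure are governed by the exponent $d-2$. We solve both problems without ellipticity or reversibility. For every diffusion satisfying H\"ormander's condition, with nowhere vanishing noise and positive invariant density, we determine both rates in $\W_2$ up to constant factors. They are given by an explicit integral over the cotangent bundle, built from the Lie brackets of the coefficients. If the noise has rank at least three, the elliptic rates hold, however many brackets are needed. Rank two costs a logarithm. Rank one with a transverse drift replaces $d-2$ by $d-3/2$. When the rank varies, infinitely many other exponents occur. The minimax lower bound holds locally around every generator.
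\end{abstract}

\noindent\textit{MSC2020 subject classifications:} 62G07, 62M05, 60J60, 35H10, 49Q22.

\section{Introduction}

The rate at which a measure on a $d$-dimensional manifold can be learned from independent samples is known. In Wasserstein distance it depends only on $d$ and on the smoothness of the density \cite{NB,Divol}. When the data come from one trajectory of a Markov process, the rate also depends on how the process moves. For diffusions this dependence has been worked out when noise acts in every direction. Many exploration mechanisms are of another kind. In a kinetic model the noise acts only on the velocity, and in a nonholonomic model it acts only along the admissible directions. The remaining directions are reached through Lie brackets.

We consider a diffusion $(X_t)_{t\ge0}$ on a compact manifold $\cM$ with generator
\begin{equation}\label{eq:A}
\cA=\sum_{i=1}^mV_i^2+V_0,
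\end{equation}
where the smooth vector fields $V_0,\dots,V_m$ satisfy H\"ormander's condition. Let $\mu$ be its invariant measure and $\mu_T=\frac1T\int_0^T\delta_{X_t}\dd t$ its occupation measure. We ask how fast $\mu_T$ approaches $\mu$, and how much better an estimator can do. The error is measured by the Wasserstein distance $\W_2$ of a Riemannian metric on $\cM$, for instance the one inherited from the space in which the data are recorded.

For Langevin diffusions, Wang and Zhu \cite{WZ} obtained for $\E[\W_2^2(\mu_T,\mu)]$ the rate $1/T$ if $d\le3$, $\ln T/T$ if $d=4$, and $T^{-2/(d-2)}$ if $d\ge5$. Non-symmetric processes and other Wasserstein distances are treated in \cite{Wang23,WWZ}, and the limiting constants are studied in \cite{TWZ,MT}. Dalalyan and Rei{\ss} \cite{DR} had found the same gain of two dimensions for pointwise density estimation. Divol, Gu\'erin, Nguyen and Tran \cite{DGNT}, whose paper is our starting point, covered all symmetric uniformly elliptic generators. For $d\ge5$ and densities of Sobolev regularity $\ell\ge2$, they proved that the minimax rate in $\W_2$ is $T^{-(\ell+1)/(2\ell+d-2)}$.

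Much less is known when the noise is degenerate. The framework of \cite{Wang23} includes a hypoelliptic diffusion on $SU(2)$, and upper bounds for general ergodic processes are given in \cite{Wang24,PP}. The closest statistical result is that of Delattre, Gloter and Yoshida \cite{DGY}, who found pointwise minimax rates for damped Hamiltonian systems in the plane. Dexheimer and Strauch \cite{DS} proved sup-norm upper bounds for such systems in higher dimensions. We know of no sharp rate for general H\"ormander operators.

We prove that both questions are answered by the function
\[
\Lambda(x,\xi)=1+\sum_I|\xi\cdot V_I(x)|^{2/|I|},\qquad (x,\xi)\in T^*\cM,
\]
where $V_I$ runs over finitely many iterated brackets and $|I|$ is the weight of the bracket. The squared minimax risk over densities of regularity $\ell\geq1$ is of order
\begin{equation}\label{eq:intro}
\inf_{0<h\le1}\Big\{h^{2\ell+2}+\frac1T\iint_{|\xi|\le1/h}\frac{\dd x\,\dd\xi}{(1+|\xi|^2)\Lambda(x,\xi)}\Big\}.
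\end{equation}
The order of $\E[\W_2^2(\mu_T,\mu)]$ is given by the same expression with $\ell=0$, except that $h$ is optimized separately at each point $x$. No constant rank or equiregularity condition is imposed, and no logarithm is lost. Formula \eqref{eq:intro} is in the spirit of the eigenvalue count of Fefferman and Phong \cite{FP}.

The proofs use a two-parameter geometry, which combines the region explored in time $\delta^2$ with a Riemannian ball of radius $r$. We take its scaling charts from the work of Nagel, Stein and Wainger \cite{NSW}, Tao and Wright \cite{TW} and Street \cite{Street}. For the upper bounds, we estimate the time spent in a Riemannian ball by applying subelliptic estimates in these charts, a technique familiar from heat kernel bounds \cite{JS}. We then linearize $\W_2$ as in \cite{AST,Peyre,DGNT}.

The lower bounds meet an obstacle that is absent in the elliptic case. Girsanov's theorem only allows changes of drift in the directions of the noise, so a prescribed perturbation of the invariant density may be unreachable. In \cite{DGY} the stationary Fokker--Planck equation could be solved explicitly for the drift. For a general operator, we construct at each pair of scales a perturbation that is reachable up to an error of arbitrarily high order. The same perturbations bound the fluctuations of $\mu_T$ from below. These fluctuations are then combined in a multiscale test function, following the idea of Ajtai, Koml\'os and Tusn\'ady \cite{AKT}.

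Section~\ref{sec:main} states the results and Section~\ref{sec:prelim} collects the tools. Sections~\ref{sec:upper} and~\ref{sec:lower} treat the stationary process, and Section~\ref{sec:initial} allows any initial measure. The minimax lower bound is proved in Section~\ref{sec:minimax}.

\medskip
\textbf{Notation.} The manifold $\cM$ is a smooth, compact, connected submanifold of a Euclidean space, without boundary and of dimension $d\ge4$. Its volume measure is $\dd x$, the volume of a set $A$ is $|A|$, the geodesic distance is $\rho$, and $\cB(x,r)$ is the open geodesic ball. The tangential projections $E_k$ of the ambient basis vectors satisfy $\sum_k(\xi\cdot E_k)^2=|\xi|^2$. A star denotes the transpose with respect to $\dd x$, so that $V^*f=-\mathrm{div}(fV)$. We write $(\lambda_n,\phi_n)_{n\ge0}$ for the orthonormal eigenpairs of $-\Delta$, and set
\[
\|f\|_{H^t}^2=\sum_{n\ge0}(1+\lambda_n)^t\langle f,\phi_n\rangle^2,\qquad
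\|\nu\|_{-1}^2=\sum_{n\ge1}\frac{\nu(\phi_n)^2}{\lambda_n}.
\]
If $\nu$ has total mass zero, then $\|\nu\|_{-1}=\sup\{\nu(f):f\text{ smooth},\ \|\nabla f\|_2\le1\}$. We put $\D=\{2^{-j}:j\ge0\}$. Constants $c,C,T_0$, and those implicit in $\lesssim$ and $\asymp$, may depend on $\cM$, on the fields $V_i$, and on the parameters $\ell,L$ below. They never depend on $T$, on points, on scales or on the initial measure.

\section{Main results}\label{sec:main}

For a word $I=(i_1,\dots,i_k)$ with letters in $\{0,\dots,m\}$, let $V_I=[V_{i_1},[V_{i_2},\dots,V_{i_k}]]$. Its weight $|I|$ is the number of letters, each $0$ being counted twice.

\begin{assump}\label{ass}\
\begin{enumerate}[label=(H\arabic*),nosep]
\item The vectors $V_I(x)$, $I\ne(0)$, span $T_x\cM$ for every $x$.
\item The fields $V_1,\dots,V_m$ have no common zero.
\item There is an invariant probability measure $\mu=p\,\dd x$ whose (smooth) density is positive.
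\end{enumerate}
\end{assump}

This assumption is in force throughout. It holds for every drift $V_0$ if the Lie algebra of $V_1,\dots,V_m$ alone spans each tangent space. Indeed, brackets vanish at a common zero, and (H3) then follows from Bony's maximum principle \cite{Bony}. In particular, it holds for every smooth elliptic generator.

Fix $s\ge2$ such that the $V_I$ with $|I|\le s$ span every tangent space. For $h,r\in(0,1]$, define
\begin{gather}
\Lambda(x,\xi)=1+\sum_{|I|\le s}|\xi\cdot V_I(x)|^{2/|I|},\qquad
S(x,r)=r^d\int_{|\xi|\le1/r}\frac{\dd\xi}{\Lambda(x,\xi)},\\
\cV(x,h)=\int_{|\xi|\le1/h}\frac{\dd\xi}{(1+|\xi|^2)\Lambda(x,\xi)},\qquad
\cV(h)=\int_\cM\cV(x,h)\,\dd x .
\end{gather}
The function $S(x,r)$ will control the time that the process spends in $\cB(x,r)$ when it passes there. Lemma~\ref{lem:S} shows that
\begin{equation}\label{eq:VS}
\cV(x,h)\asymp\sum_{r\in\D,\ r\ge h}r^{2-d}S(x,r).
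\end{equation}

\begin{theorem}[Rate of the occupation measure]\label{thm:occ}
For every initial measure $\nu$ and all $T\ge T_0$,
\begin{equation}\label{eq:occ}
\E_\nu\big[\W_2^2(\mu_T,\mu)\big]\asymp\int_\cM\inf_{0<h\le1}\Big\{h^2+\frac{\cV(x,h)}T\Big\}\dd x .
\end{equation}
\end{theorem}

We now describe the statistical model. The unknown is the drift in the directions of the noise. For a smooth $u:\cM\to\R^m$, let
\[
\cA_u=\cA+2\sum_{i=1}^mu_iV_i .
\]
This generator has a unique invariant probability measure $\mu_u=p_u\,\dd x$ (Lemma~\ref{lem:erg}). We write $\E_{u,\nu}$ for the expectation under the corresponding diffusion started from $\nu$. For real numbers $\ell\ge1$ and $L>0$, set
\[
\cU_\ell(L)=\big\{u\text{ smooth}:\ \|u\|_\infty\le L,\ \ \|p_u-p\|_{H^\ell}\le L,\ \ p/2\le p_u\le2p\big\}.
\]
The radius $L$ may be arbitrarily small, so a lower bound on this class is a local statement at $\cA$.

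The estimator is a spectral truncation. Let
\[
p_{T,h}=\sum_{\lambda_n\le h^{-2}}\Big(\frac2T\int_{T/2}^T\phi_n(X_t)\,\dd t\Big)\phi_n ,
\]
and let $\widehat\mu_{T,h}$ be the probability measure closest to $p_{T,h}\,\dd x$ for $\|\cdot\|_{-1}$. This is a Hilbert projection onto a closed convex set. The vector fields enter only through the choice of $h$. Put
\[
\mathcal R_\ell(T)=\inf_{0<h\le1}\Big\{h^{2\ell+2}+\frac{\cV(h)}T\Big\}.
\]

\begin{theorem}[Minimax rate]\label{thm:minimax}
Let $\ell\ge1$, $L>0$ and $T\ge T_0$. For all $u\in\cU_\ell(L)$, all initial measures $\nu$ and all $h\in(0,1]$,
\begin{equation}\label{eq:upper}
\E_{u,\nu}\big[\W_2^2(\widehat\mu_{T,h},\mu_u)\big]\lesssim h^{2\ell+2}+\frac{\cV(h)}T .
\end{equation}
Conversely, with the infimum taken over all estimators based on $(X_t)_{t\in[0,T]}$,
\begin{equation}\label{eq:lower}
\inf_{\widehat\mu}\ \sup_{u\in\cU_\ell(L)}\E_{u,\mu}\big[\W_2^2(\widehat\mu,\mu_u)\big]\gtrsim\mathcal R_\ell(T).
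\end{equation}
Thus the minimax risk is of order $\mathcal R_\ell(T)$.
\end{theorem}

The \emph{rank} of the noise at $x$ is the dimension of $\mathcal D_x=\mathrm{span}(V_1(x),\dots,V_m(x))$.

\begin{corollary}\label{cor:rank}
Suppose that one of the three conditions below holds at every point. Then $\mathcal R_\ell(T)$ has the order given in the table, and $\E_\nu[\W_2^2(\mu_T,\mu)]$ has the order obtained by setting $\ell=0$.
\[
\begin{array}{lccc}
\toprule
\text{Noise}&S(x,r)&d=4&d\ge5\\
\midrule
\text{rank}\ge3&r^2&\ln T/T&T^{-\frac{2\ell+2}{2\ell+d-2}}\\[3pt]
\text{rank }2&r^2\ln(2/r)&(\ln T)^2/T&(\ln T/T)^{\frac{2\ell+2}{2\ell+d-2}}\\[3pt]
\text{rank }1,\ V_0(x)\notin\mathcal D_x&r^{3/2}&T^{-\frac{2\ell+2}{2\ell+5/2}}&T^{-\frac{2\ell+2}{2\ell+d-3/2}}\\
\bottomrule
\end{array}
\]
\end{corollary}

\begin{proof}
The words of weight at least two contribute $O(1+|\xi|)$ to $\Lambda$. By compactness, there are uniformly nondegenerate linear coordinates on $T_x^*\cM$ in which, respectively,
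\begin{align*}
\xi_1^2+\xi_2^2+\xi_3^2&\lesssim\Lambda\lesssim1+|\xi|^2,\\
1+\xi_1^2+\xi_2^2&\lesssim\Lambda\lesssim1+\xi_1^2+\xi_2^2+|\xi|,\\
\xi_1^2+|\xi_2|&\lesssim\Lambda\lesssim1+\xi_1^2+|\xi|.
\end{align*}
Integration over $|\xi|\le1/r$ gives the order of $S$, which does not depend on $x$. Then use \eqref{eq:VS} and optimize in $h$.
\end{proof}

For smooth elliptic generators, the first line gives back the rates of \cite{WZ,DGNT}. In dimension four it shows that no estimator avoids the logarithm in the squared risk.

A degenerate example is kinetic Brownian motion \cite{ABT} on the unit tangent bundle of a closed $n$-manifold. It has $d=2n-1$ and rank $n-1$. Hence $\E[\W_2^2(\mu_T,\mu)]$ is of order $(\ln T/T)^{2/3}$ for $n=3$, and of order $T^{-2/(2n-3)}$ for $n\ge4$. An example of rank one on the torus $(\R/2\pi\mathbb Z)^d$ is
\[
V_1=\partial_1,\qquad V_0=\sin x_1\,\partial_2+\sum_{j=3}^d\cos((j-2)x_1)\,\partial_j .
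\]

The next example is elliptic outside a hypersurface. It shows that a set of measure zero can determine the rates.

\begin{corollary}\label{cor:grushin}
Let $d\ge5$, let $k\ge2$ be an integer, and let $\cA=\partial_1^2+\sin^{2k}(x_1)\sum_{j=2}^d\partial_j^2$ on the torus. Then
\[
\mathcal R_\ell(T)\asymp T^{-\frac{2\ell+2}{2\ell+d-1-2/(k+1)}},\qquad
\E_\nu\big[\W_2^2(\mu_T,\mu)\big]\asymp
\begin{cases}
T^{-\frac2{d-2}}&\text{if }2k<d-2,\\
T^{-\frac2{d-2}}\ln T&\text{if }2k=d-2,\\
T^{-\frac{2k+3}{(d-1)(k+1)-1}}&\text{if }2k>d-2.
\end{cases}
\]
\end{corollary}

\begin{proof}
Write $t=|\sin x_1|$ and $\xi=(\xi_1,\xi')$. The brackets $\partial_1^j(\sin^kx_1)\,\partial_l$ have weight $j+1$, and Young's inequality gives
\[
\Lambda\asymp1+\xi_1^2+t^{2k}|\xi'|^2+|\xi'|^{2/(k+1)}.
\]
Integrating first in $\xi_1$, we find $S(x,r)\asymp r^2\max(t,r^{1/(k+1)})^{-k}$, and so $\cV(x,h)\asymp h^{2-d}S(x,h)$. Hence $\cV(h)\asymp h^{3-d+2/(k+1)}$, which gives $\mathcal R_\ell$. The integrand in \eqref{eq:occ} is of order $(T\max(t,t_0)^k)^{-2/(d-2)}$, where $t_0=T^{-1/((d-1)(k+1)-1)}$. It remains to integrate in $x_1$.
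\end{proof}

\begin{remark}
Lemma~\ref{lem:S} gives $r^2\lesssim S(x,r)\lesssim r^{1+1/(3s)}$ in all cases. So no diffusion satisfying Assumption~\ref{ass} has a better rate than Brownian motion, and each of them gains more than one dimension over independent sampling.
\end{remark}

\begin{remark}
The proofs of the upper bounds also apply when $d=3$. There $\cV$ is bounded and the rate is $1/T$, which is why we assume $d\ge4$. We do not identify limiting constants. We also do not treat noncompact state spaces, such as that of the Langevin equation with unbounded velocities.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

Propositions~\ref{prop:sub} and~\ref{prop:chart} are quoted from the literature. Lemmas~\ref{lem:transport}, \ref{lem:sum} and~\ref{lem:erg} are proved in Appendix~\ref{app}.

\subsection{Wasserstein distance and Sobolev norms}

Part (i) of the next lemma is Peyre's inequality \cite{Peyre}; see also \cite[Appendix~A]{DGNT}. Part (ii) is a version of an inequality of Loeper \cite{Loeper}. Part (iii) replaces (ii) when one of the measures is singular.

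\begin{lemma}\label{lem:transport}
Let $\nu,\nu'$ be probability measures on $\cM$.
\begin{enumerate}[label=(\roman*),nosep]
\item If $\nu'\ge a\,\dd x$ with $a>0$, then $\W_2(\nu,\nu')\le2a^{-1/2}\|\nu-\nu'\|_{-1}$.
\item If $\nu,\nu'\le b\,\dd x$, then $\|\nu-\nu'\|_{-1}\lesssim\sqrt b\,\W_2(\nu,\nu')$.
\item Let $f=\sum_{r\in\D}f_r$ be a finite sum of smooth functions with $\|\nabla^kf_r\|_\infty\lesssim r^{2-k}$ for $k=1,2,3$. Then
\[
|\nu(f)-\mu(f)|\lesssim\|\nabla f\|_2\,\W_2(\nu,\mu)+\W_2^2(\nu,\mu).
\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:sum}
Let $0<t<k$. If $\|f_r\|_2\le A_r$ and $\|f_r\|_{H^k}\le r^{-k}A_r$ for $r$ in a finite subset of $\D$, then $\|\sum_rf_r\|_{H^t}^2\le C_{t,k}\sum_rr^{-2t}A_r^2$.
\end{lemma}

\subsection{The hypoelliptic operator $\cA$}

\begin{proposition}[Subelliptic estimate; see \cite{Hormander,Kohn} and Chapter~5 of \cite{BB}]\label{prop:sub}
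Let $\mathcal L=\sum_{i=1}^mY_i^2+Y_0+b$ have smooth real coefficients on the unit ball $\mathbb B\subset\R^d$. Assume that the brackets of $Y_0,\dots,Y_m$ of length between $1$ and $s$ span $\R^d$ at each point. There is $\gamma>0$, depending only on $s$, with the following property. If $t\in\R$ and $\zeta,\zeta'\in\mathcal C_c^\infty(\mathbb B)$, with $\zeta'=1$ near the support of $\zeta$, then for smooth $f$,
\[
\|\zeta f\|_{H^{t+\gamma}}+\sum_{i=1}^m\|\zeta Y_if\|_{H^{t+\gamma}}\le C\big(\|\zeta'\mathcal Lf\|_{H^t}+\|\zeta'f\|_{H^t}\big).
\]
The constant is uniform over families of operators whose coefficients are bounded in every $\mathcal C^k$ and whose brackets span uniformly.
\end{proposition}

The terms $Y_if$ are often omitted from this statement. They follow from the bound on $f$ and the energy inequality, after halving $\gamma$.

By H\"ormander's theorem, $\cA_u$ and $\cA_u^*$ are hypoelliptic. By (H1), the semigroup $P_t$ of $\cA$ has a density that is smooth in $(t,x,y)$ for $t>0$. Let $P_t^u$ be the semigroup of $\cA_u$.

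\begin{lemma}\label{lem:erg}
Let $u$ be smooth with $\|u\|_\infty\le L$. Then $\cA_u$ has a unique invariant probability measure $\mu_u=p_u\,\dd x$, and the following bounds are uniform in $u$.
\begin{enumerate}[label=(\roman*),nosep]
\item $\|P_t^uf-\mu_u(f)\|\le Ce^{-ct}\|f\|$, both for the supremum norm and for the norm of $L^2(\mu_u)$.
\item For every $k$ there is $k'$ such that $\|p_u\|_{H^k}\le C_k(1+\|u\|_{\mathcal C^{k'}})^{k'}$.
\end{enumerate}
\end{lemma}

Define $R_uf=\int_0^\infty(P_t^uf-\mu_u(f))\,\dd t$ and $R=R_0$. If $f$ is smooth, then so is $R_uf$, and $-\cA_uR_uf=f-\mu_u(f)$. Integrating $\cA((Rf)^2)$ against $\mu$ gives
\begin{equation}\label{eq:sigma}
\sigma^2(f):=\sum_{i=1}^m\mu\big((V_iRf)^2\big)=\mu(fRf).
\end{equation}
Since $P_1$ has a bounded density, Lemma~\ref{lem:erg}(i) shows that the kernel of $R$ satisfies
\begin{equation}\label{eq:G}
|R|(x,\dd y)\lesssim G(x,\dd y):=\int_0^1P_t(x,\dd y)\,\dd t+\dd y,\qquad \int\mu(\dd x)\,G(x,\dd y)\lesssim\dd y .
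\end{equation}

\subsection{A two-parameter family of metrics}

For $\delta\in(0,1]$ and $r\in[0,1]$, let $\mathbf Y_{\delta,r}=(Y_j)$ be the list formed by the fields $\delta^{|I|}V_I$, $|I|\le s$, and the fields $rE_k$. The quadratic form
\[
|\xi|_{\delta,r}^2=\sum_j(\xi\cdot Y_j(x))^2=\sum_{|I|\le s}\delta^{2|I|}(\xi\cdot V_I(x))^2+r^2|\xi|^2
\]
is dual to a Riemannian metric $g_{\delta,r}$, whose open balls we denote by $B_{\delta,r}(x,a)$. A tangent vector has $g_{\delta,r}$-norm at most $a$ exactly when it can be written as $\sum_jc_jY_j$ with $|c|\le a$. Let $J_{\delta,r}(x)$ be the square root of the determinant of $|\cdot|_{\delta,r}^2$ in an orthonormal basis. The volume measure of $g_{\delta,r}$ is $\dd x/J_{\delta,r}$.

We have $[Y_j,Y_k]=\sum_lc_{jk}^lY_l$, with coefficients bounded in every $\mathcal C^n$ uniformly in $\delta$ and $r$. For two words of total weight at most $s$, this is the Jacobi identity. For two words of larger total weight, expand the bracket in the $V_I$, $|I|\le s$, and use $\delta\le1$. A bracket involving some $rE_k$ is $r$ times a uniformly smooth field, and is expanded in the $rE_l$. This is the hypothesis needed for the following result.

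\begin{proposition}[Scaling charts; see Section~4 of \cite{Street}, after \cite{NSW,TW}]\label{prop:chart}
For all $x,\delta,r$, there is a smooth embedding $\Phi:\mathbb B\to\cM$ with $\Phi(0)=x$ and the following properties, uniformly in $x,\delta,r$. The pulled-back fields $\widehat Y_j$ are bounded in every $\mathcal C^k(\mathbb B)$ and satisfy $\sum_j\widehat Y_j\otimes\widehat Y_j\ge c\,\mathrm{Id}$. The Jacobian of $\Phi$ is of order $J_{\delta,r}(x)$ on $\mathbb B$.
\end{proposition}

In these charts $g_{\delta,r}$ is uniformly smooth and uniformly equivalent to the Euclidean metric. In particular $B_{\delta,r}(x,c)\subset\Phi(\mathbb B)\subset B_{\delta,r}(x,C)$. By chaining and covering, for every fixed $a>0$,
\begin{equation}\label{eq:ball}
J_{\delta,r}(y)\asymp J_{\delta,r}(x)\quad\text{for }y\in B_{\delta,r}(x,a),\qquad |B_{\delta,r}(x,a)|\asymp J_{\delta,r}(x).
\end{equation}
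Note also that $\cB(x,ar)\subset B_{\delta,r}(x,a)$. Put $\kappa=1/(3s)$ and $\D(r)=\{\delta\in\D:r\le\delta\le r^\kappa\}$.

\begin{lemma}\label{lem:S}\
\begin{enumerate}[label=(\roman*),nosep]
\item $S(y,r')\asymp S(x,r)$ if $r'\asymp r$ and $\rho(x,y)\lesssim r$.
\item $J_{\delta,r}(x)\gtrsim\delta r^{d-1}$. For $r\in\D$,
\begin{equation}\label{eq:SJ}
S(x,r)\asymp r^d\sum_{\delta\in\D(r)}\frac{\delta^2}{J_{\delta,r}(x)},\qquad r^2\lesssim S(x,r)\lesssim r^{1+\kappa}.
\end{equation}
\item The function $r\mapsto r^{-2}S(x,r)$ is nonincreasing.
\item The estimate \eqref{eq:VS} holds, and $\cV(x,h/2)\asymp\cV(x,h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Lambda^{-1}\asymp\sum_{\delta\in\D}\delta^2\ind\{\delta^2(\Lambda-1)\le1\}$. The set $\{\xi:r|\xi|\le1,\ \delta^2(\Lambda-1)\le1\}$ lies between two fixed dilates of the ellipsoid $\{|\xi|_{\delta,r}\le1\}$. Therefore
\[
S(x,r)\asymp r^d\sum_{\delta\in\D}\delta^2/J_{\delta,r}(x),
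\]
and (i) follows from \eqref{eq:ball}.

Write $J_{\delta,r}^2=\prod_i(r^2+s_i^2)$, where $s_1^2\ge\dots\ge s_d^2$ are the eigenvalues of $|\cdot|_{\delta,0}^2$. By (H2), $s_1\asymp\delta$, which gives the bound on $J_{\delta,r}$. By the choice of $s$, we have $s_d\gtrsim\delta^s$. In the last display, the term $\delta=r$ is of order $r^2$, and the terms $\delta<r$ contribute $O(r^2)$. So do the terms $\delta>r^\kappa$, because for them $r^d/J_{\delta,r}\le(r/s_d)^3\lesssim r^2$. Each remaining term is $O(r\delta)$. This proves (ii).

For (iii), write $r^{-2}S(x,r)=\int_{|\eta|\le1}\dd\eta/(r^2\Lambda(x,\eta/r))$. The denominator is nondecreasing in $r$.

For $h\in\D$, the sum $\sum_{r\in\D,\,r\ge h}r^2\ind\{r|\xi|\le1\}$ is of order $(1+|\xi|^2)^{-1}\ind\{h|\xi|\le1\}$. This gives \eqref{eq:VS} for dyadic $h$. The rest of (iv) follows from (i) and the monotonicity of $\cV$.
\end{proof}

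The next lemma bounds the part of an intrinsic ball that can lie in one Riemannian ball. Related intersection estimates appear in \cite{Street}.

\begin{lemma}\label{lem:inter}
For fixed $a>0$ and all $\delta,r\in(0,1]$,
\[
|B_{\delta,0}(x,a)\cap\cB(x,2r)|\lesssim\frac{r^d\,J_{\delta,0}(x)}{J_{\delta,r}(x)} .
\]
\end{lemma}

\begin{proof}
Call this intersection $A$. A point of $B_{\delta,r}(x,1)$ is reached from $x$ in unit time with velocity $\sum_jc_j(t)Y_j$, where $|c(t)|<1$. Delete the terms in $rE_k$. By Gronwall's lemma the endpoint moves by $O(r)$, and it now lies in $B_{\delta,0}(x,1)$. Hence, for fixed $K$, a maximal $Kr$-separated subset $y_1,\dots,y_n$ of $B_{\delta,0}(x,1)$, for the distance $\rho$, satisfies
\[
nr^d\gtrsim|B_{\delta,r}(x,1)|\asymp J_{\delta,r}(x).
\]

Choose controls of norm less than one for $\mathbf Y_{\delta,0}$ that lead from $x$ to $y_l$, and let $\Psi_l:\cM\to\cM$ be their time-one flow. This map is bi-Lipschitz for $\rho$, with a uniform constant $C_0$. It moves each point by at most one for $g_{\delta,0}$. Thus $|\Psi_l(A)|\asymp|A|$ and
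\[
\Psi_l(A)\subset B_{\delta,0}(x,a+1)\cap\cB(y_l,2C_0r).
\]
For $K=4C_0$ these sets are disjoint, so that $n|A|\lesssim J_{\delta,0}(x)$.
\end{proof}

\section{Variance bounds for the stationary process}\label{sec:upper}

\subsection{Time spent in a small ball}

\begin{proposition}\label{prop:sojourn}
For all $x,z\in\cM$ and $r\in(0,1]$, we have $G(x,\cB(z,r))\lesssim S(z,r)$.
\end{proposition}

\begin{proof}
Fix a nonnegative $\eta\in\mathcal C_c^\infty(0,\infty)$ with $\eta\ge1$ on $[1/4,1]$. For $\delta\in\D$ and $k\ge0$, set
\[
\nu_k=\int_0^\infty\eta^{(k)}(t/\delta^2)\,P_t(x,\cdot)\,\dd t .
\]
These measures have smooth densities and total variation at most $C_k\delta^2$. Integration by parts in $t$ gives $\delta^2\cA^*\nu_k=-\nu_{k+1}$.

Let $y\in\cM$, and let $\Phi$ be the chart at $y$ for the parameters $(\delta,0)$. The pullback of $\delta^2\cA$ satisfies the hypotheses of Proposition~\ref{prop:sub} uniformly. So does its transpose for Lebesgue measure: transposition reverses the drift, adds to it a uniformly smooth combination of the noise fields, and creates a uniformly smooth term of order zero. Finite measures belong to $H^{-d}$. We apply Proposition~\ref{prop:sub} $K$ times to the pulled-back measures, with $K\gamma-d>d/2$, and then the Sobolev embedding. After dividing by the Jacobian, we obtain
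\[
\frac{\dd\nu_0}{\dd y}(y)\lesssim\frac{\bar\nu(B_{\delta,0}(y,C))}{J_{\delta,0}(y)},\qquad\text{where }\bar\nu=\sum_{k\le K}|\nu_k| .
\]
By Fubini's theorem,
\[
\nu_0(\cB(z,r))\lesssim\int\bar\nu(\dd y')\int_{\cB(z,r)\cap B_{\delta,0}(y',C)}\frac{\dd y}{J_{\delta,0}(y)} .
\]
If the inner domain contains a point $y_0$, it is included in $\cB(y_0,2r)\cap B_{\delta,0}(y_0,2C)$. By Lemma~\ref{lem:inter} and \eqref{eq:ball}, the inner integral is then at most $Cr^d/J_{\delta,r}(y_0)\asymp r^d/J_{\delta,r}(z)$. It follows that
\[
\int_{\delta^2/4}^{\delta^2}P_t(x,\cB(z,r))\,\dd t\lesssim\frac{\delta^2r^d}{J_{\delta,r}(z)} .
\]
Summing over $\delta\in\D$ gives $O(S(z,r))$, as in the proof of Lemma~\ref{lem:S}. Finally, $|\cB(z,r)|\lesssim r^d\lesssim S(z,r)$.
\end{proof}

\subsection{Proof of the upper bounds}

\begin{proposition}\label{prop:var}
Let $h:\cM\to(0,1]$ be measurable and bounded away from zero. Let $(f_n)$ be measurable functions such that $k(y,z)=\sum_nf_n(y)f_n(z)$ satisfies
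\begin{equation}\label{eq:kernel}
|k(y,z)|\lesssim(\rho(y,z)+h(y))^{2-d}.
\end{equation}
If $\|u\|_\infty\le L$, $p_u\le2p$ and $T\ge1$, then
\[
\sum_n\E_{u,\mu_u}\big[(\mu_T(f_n)-\mu_u(f_n))^2\big]\lesssim\frac1T\int_\cM\cV(y,h(y))\,\dd y .
\]
\end{proposition}

\begin{proof}
Let $f$ be smooth, $v=Rf$ and $F=2\sum_iu_iV_iv$. It\^o's formula for the process with generator $\cA_u$ reads
\begin{equation}\label{eq:ito}
\int_0^T(f(X_t)-\mu(f))\,\dd t=M_T+v(X_0)-v(X_T)+\int_0^TF(X_t)\,\dd t ,
\end{equation}
where $M$ is a martingale with bracket $2\sum_i\int(V_iv)^2(X_t)\,\dd t$. In the stationary regime, $\E[M_T^2]\le4T\sigma^2(f)$. By Lemma~\ref{lem:erg}(i), the last integral has variance at most $CT\mu_u(F^2)\lesssim T\sigma^2(f)$. With \eqref{eq:sigma}, this gives
\[
\E_{u,\mu_u}\big[(\mu_T(f)-\mu_u(f))^2\big]\lesssim\frac1T\big(\mu(fRf)+\mu((Rf)^2)\big).
\]
By continuity the bound holds for all $f\in L^2$. We apply it to the $f_n$ and sum. The partial sums of $k$ are bounded by $\sup_yk(y,y)<\infty$, so the terms in parentheses add up to
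\[
\iint\mu(\dd y)R(y,\dd z)\,k(y,z)+\iiint\mu(\dd x)R(x,\dd y)R(x,\dd z)\,k(y,z).
\]
Now $|k(y,z)|\lesssim1+\sum_{r\in\D,\,r\ge h(y)}r^{2-d}\ind_{\cB(y,r)}(z)$. Proposition~\ref{prop:sojourn} and \eqref{eq:VS} yield
\[
\sup_x\int G(x,\dd z)\,|k(y,z)|\lesssim\cV(y,h(y)).
\]
We conclude with \eqref{eq:G}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:upper} for $\nu=\mu_u$]
Let $\Pi_h$ be the spectral projection on $\{\lambda_n\le h^{-2}\}$. Projection onto a convex set is a contraction, so Lemma~\ref{lem:transport}(i) gives
\[
\W_2^2(\widehat\mu_{T,h},\mu_u)\lesssim\|p_{T,h}-\Pi_hp_u\|_{-1}^2+\|\Pi_hp_u-p_u\|_{-1}^2 .
\]
The second term is at most $h^{2\ell+2}\|p_u\|_{H^\ell}^2$. For the first, we use $\ind\{\lambda_n\le h^{-2}\}\le e^{1-h^2\lambda_n}$ and apply Proposition~\ref{prop:var} on the time interval $[T/2,T]$, with $f_n=\lambda_n^{-1/2}e^{-h^2\lambda_n/2}\phi_n$, $n\ge1$. Here $k=\int_{h^2}^\infty(H_t-|\cM|^{-1})\,\dd t$, where $H_t$ is the heat kernel of $\Delta$. The usual Gaussian bound and the spectral gap give \eqref{eq:kernel}.
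\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:occ} for $\nu=\mu$]
Choose a measurable $h(x)\in\D\cap[1/T,1]$ that attains the infimum in \eqref{eq:occ} up to a constant factor. This is possible because $\cV(x,\cdot)$ is nonincreasing and bounded below. Let $K(y,\cdot)$ be the uniform probability measure on $\cB(y,h(y))$. Then $\E_\mu[\W_2^2(\mu_T,\mu_TK)]\le\mu(h^2)$, and Lemma~\ref{lem:transport}(i) gives
\[
\W_2(\mu_TK,\mu)\lesssim\|(\mu_T-\mu)K\|_{-1}+\|\mu K-\mu\|_{-1}.
\]
By \eqref{eq:maximal} below, $|\mu(Kf-f)|\lesssim\|h\|_2\|\nabla f\|_2$. Hence $\|\mu K-\mu\|_{-1}\lesssim\|h\|_2$.

For the first term, apply Proposition~\ref{prop:var} with $f_n=\lambda_n^{-1/2}K\phi_n$, $n\ge1$. Then $k(y,z)$ is the average of the Green function of $-\Delta$ over $\cB(y,h(y))\times\cB(z,h(z))$, and this Green function is $O(\rho^{2-d})$. If $\rho(y,z)\ge2(h(y)+h(z))$, then \eqref{eq:kernel} is immediate. Otherwise it follows by averaging first over the larger ball.
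\end{proof}

\section{Lower bound for the occupation measure}\label{sec:lower}

\subsection{Perturbations of the invariant density}

By (H2), there is $c_0>0$ such that the sets $\cM_i=\{|V_i|\ge c_0\}$, $1\le i\le m$, cover $\cM$. Let $z\in\cM_i$, $r\in\D$ and $\delta\in\D(r)$. We call a function $f$ depending on $(z,\delta,r)$ \emph{adapted} if it is supported in $B_{\delta,r}(z,1)$ and
\[
\|Y_{j_1}\cdots Y_{j_k}f\|_\infty\le C_k\qquad\text{for all }k\ge0\text{ and }Y_{j_1},\dots,Y_{j_k}\in\mathbf Y_{\delta,r},
\]
with constants independent of $(z,\delta,r)$. An adapted function satisfies $\|f\|_{\mathcal C^k}\lesssim r^{-k}$ and $\|f\|_2^2\lesssim J_{\delta,r}(z)$. Adaptedness is preserved by the operators $Y_j$ and $Y_j^*$, and by $rP$ for any fixed first-order operator $P$ with smooth coefficients.

\begin{lemma}[Existence of bumps]\label{lem:bump}
Fix an integer $N\ge1$. There are functions $\varphi,w_1,\dots,w_m,e$, depending on $(z,\delta,r)$ and supported in $B_{\delta,r}(z,1)$, such that
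\begin{equation}\label{eq:FP}
\cA^*\varphi+2\sum_{j=1}^mV_j^*w_j=e
\end{equation}
and the following properties hold, with constants that may depend on $N$.
\begin{enumerate}[label=(\roman*),nosep]
\item $\varphi=\delta V_i^*\psi'$ with $\psi'$ adapted. In particular, $\varphi$ is adapted and $\int\varphi\,\dd x=0$.
\item $\varphi\ge1/2$ on $B_{\delta,r}(z,c_1)$, for some $c_1\in(0,1)$.
\item The functions $\delta w_j$ are adapted, and $\|e\|_\infty\lesssim r^{\kappa N-1}$.
\end{enumerate}
\end{lemma}

If $e$ were zero, \eqref{eq:FP} would say that, for small $a$, the density $p+a\varphi$ is invariant for $\cA_u$ with $u=aw/(p+a\varphi)$.

\begin{proof}
Let $\Phi$ be the chart at $z$, and let $\theta\in\R^d$ be the value at the origin of the pullback of $\delta V_i$. Since $r\le\delta$, we have $|\xi|_{\delta,r}\lesssim\delta|\xi|$. By duality, the $g_{\delta,r}$-norm of $\delta V_i(z)$ is at least $c|V_i(z)|\ge cc_0$. Hence $|\theta|\asymp1$.

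Take a fixed cutoff $\zeta$ with $\zeta(0)=1$ and small support, and define
\[
\psi(\Phi(t))=\frac{\zeta(t)}{N!}\Big(-\frac{\theta\cdot t}{|\theta|^2}\Big)^N,\qquad\mathsf a=\delta V_i^*,\qquad\varphi=\mathsf a^N\psi ,
\]
with $\psi$ extended by zero. The function $\psi$ is adapted, which gives (i). It vanishes to order $N$ at $z$, so only the term $(-\theta\cdot\partial)^N$ of $\mathsf a^N$ contributes there, and $\varphi(z)=1$. As $\varphi$ is uniformly Lipschitz for $g_{\delta,r}$, (ii) follows.

For $j\ge1$, we have $(V_j^*)^2\varphi=\delta^{-1}V_j^*(\delta V_j^*\varphi)$, and $\delta V_j^*\varphi$ is adapted. To treat the drift, put $\mathsf b_0=\delta^2V_0^*$ and $\mathsf b_{k+1}=\mathsf b_k\mathsf a-\mathsf a\mathsf b_k$. These operators preserve adaptedness. By induction, $\mathsf b_0\mathsf a^N=\sum_{k=0}^N\binom Nk\mathsf a^{N-k}\mathsf b_k$, and therefore
\[
V_0^*\varphi=\delta^{-1}V_i^*\Big(\sum_{k=0}^{N-1}\binom Nk\mathsf a^{N-1-k}\mathsf b_k\psi\Big)+\delta^{-2}\mathsf b_N\psi .
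\]
The sum in parentheses is adapted. This gives \eqref{eq:FP} with $\delta w_j$ adapted and $e=\delta^{-2}\mathsf b_N\psi$. Finally, $\mathsf b_N$ is an iterated commutator of first-order operators, so $\mathsf b_N=\delta^{N+2}P$ for a fixed first-order operator $P$. Thus $\|e\|_\infty\lesssim\delta^N/r\le r^{\kappa N-1}$.
\end{proof}

\subsection{Fluctuations in a small ball}

In the rest of this section we take $N=6s$, so that $\|e\|_\infty\lesssim r$. Choose smooth functions $\chi_{z,r}$ with values in $[0,1]$, supported in $\cB(z,c_1r)$, such that $\int\chi_{z,r}\,\dd x\asymp r^d$ and $\|\chi_{z,r}\|_{\mathcal C^k}\lesssim r^{-k}$.

\begin{lemma}\label{lem:fluct}
There is $r_0>0$ such that, if $r\in\D$, $r\le r_0$, $T\ge T_0$ and $S(z,r)\le Tr^d$, then
\[
\E_\mu\big|\mu_T(\chi_{z,r})-\mu(\chi_{z,r})\big|\gtrsim\sqrt{r^dS(z,r)/T}.
\]
\end{lemma}

\begin{proof}
Write $\chi=\chi_{z,r}$, $S=S(z,r)$ and $v=R\chi$. By Proposition~\ref{prop:sojourn} and \eqref{eq:G},
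\begin{equation}\label{eq:v}
\|v\|_\infty\lesssim S,\qquad\|v\|_1\lesssim r^d .
\end{equation}
In particular, $\sigma^2(\chi)=\mu(\chi v)\lesssim r^dS$.

We first prove the reverse inequality. For $\delta\in\D(r)$, put $a_\delta=r^d\delta^2/J_{\delta,r}(z)$, so that $\sum_\delta a_\delta\asymp S$ by \eqref{eq:SJ}. Let $(\varphi,w,e)$ be the sum, with coefficients $a_\delta$, of the triples given by Lemma~\ref{lem:bump} at $(z,\delta,r)$. Each bump is at least $1/2$ on the support of $\chi$. Testing \eqref{eq:FP} against $v$, and using $\int\varphi\,\dd x=0$, gives
\[
cr^dS\le\int\chi\varphi\,\dd x=2\sum_j\int w_jV_jv\,\dd x-\int ev\,\dd x\le C\|w\|_2\,\sigma(\chi)+Cr^{d+1}S .
\]
For $r\le r_0$ the last term is absorbed by the left side. Moreover,
\[
\|w\|_2^2\lesssim\sum_{\delta\le\delta'}\frac{a_\delta a_{\delta'}}{\delta\delta'}J_{\delta,r}(z)=r^d\sum_{\delta'}a_{\delta'}\sum_{\delta\le\delta'}\frac\delta{\delta'}\lesssim r^dS .
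\]
Hence $\sigma^2(\chi)\asymp r^dS$.

Now use \eqref{eq:ito} with $u=0$ and $f=\chi$. Put $b^2=Tr^dS$, so that $S\le b$. Then $\E_\mu[M_T^2]\asymp b^2$. By \eqref{eq:v}, the term $v(X_0)-v(X_T)$ has $L^2$ norm $O(b/\sqrt T)$. In particular, $\int_0^T\chi(X_t)\,\dd t$ has $L^2$ norm $O(Tr^d+b)$. It\^o's formula for $v^2$ gives
\[
\langle M\rangle_T=v^2(X_T)-v^2(X_0)-2\int_0^Tv(X_t)\,\dd M_t+2\int_0^Tv(X_t)\big(\chi(X_t)-\mu(\chi)\big)\dd t .
\]
Since $\chi\ge0$, the right side has $L^2$ norm at most $CS(S+b+Tr^d)\lesssim b^2$. By the Burkholder--Davis--Gundy inequality, $\E_\mu[M_T^4]\lesssim b^4$. H\"older's inequality then yields
\[
\E_\mu|M_T|\ge\frac{\E_\mu[M_T^2]^{3/2}}{\E_\mu[M_T^4]^{1/2}}\gtrsim b .
\]
For $T\ge T_0$ this dominates the term $v(X_0)-v(X_T)$. It remains to divide by $T$.
\end{proof}

\subsection{Proof of the lower bound in Theorem~\ref{thm:occ} for $\nu=\mu$}

For each dyadic $r\le r_0$, take a maximal $2r$-separated subset of $\cM$. Let $Z_r$ be the set of its points at which
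\[
\theta_{z,r}:=\sqrt{S(z,r)/(Tr^d)}\le1 .
\]
Since $S\gtrsim r^2$, only finitely many $Z_r$ are nonempty. Define the random function $f=\sum_rf_r$ and the number $\Sigma$ by
\[
f_r=r^2\sum_{z\in Z_r}\theta_{z,r}\,\mathrm{sign}\big(\mu_T(\chi_{z,r})-\mu(\chi_{z,r})\big)\,\chi_{z,r},\qquad
\Sigma=\sum_r\sum_{z\in Z_r}r^{d+2}\theta_{z,r}^2 .
\]
For fixed $r$ the supports are disjoint, so $\|\nabla^kf_r\|_\infty\lesssim r^{2-k}$. Lemma~\ref{lem:sum}, with $t=1$ and $k=2$, gives the deterministic bound $\|\nabla f\|_2^2\lesssim\Sigma$. By Lemma~\ref{lem:fluct} and Lemma~\ref{lem:transport}(iii),
\[
\Sigma\lesssim\E_\mu[\mu_T(f)-\mu(f)]\lesssim\sqrt\Sigma\,\E_\mu[\W_2(\mu_T,\mu)]+\E_\mu[\W_2^2(\mu_T,\mu)] .
\]
Therefore $\E_\mu[\W_2^2(\mu_T,\mu)]\gtrsim\Sigma$.

We compare $\Sigma$ with the integral $\mathcal I(T)$ in \eqref{eq:occ}. Let $c_2>0$ be small and $T$ large. Let $h(x)$ be the smallest element of $\D$ such that $S(x,r)\le c_2Tr^d$ for all dyadic $r\ge h(x)$. If $h(x)\le r\le r_0$, Lemma~\ref{lem:S}(i) shows that $x$ is within distance $2r$ of a point of $Z_r$. Thus
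\[
\Sigma=\frac1T\sum_r\sum_{z\in Z_r}r^2S(z,r)\ge\frac cT\int\sum_{h(x)\le r\le r_0}r^{2-d}S(x,r)\,\dd x\ge\frac cT\int\cV(x,h(x))\,\dd x-\frac CT .
\]
By minimality, $S(x,h(x)/2)>c_2T(h(x)/2)^d$, whence $h(x)^2\lesssim\cV(x,h(x))/T$. We obtain $\Sigma\ge c\,\mathcal I(T)-C/T$.

Finally, $d\ge4$ and $S\gtrsim r^2$ imply $\cV(x,h)\gtrsim\ln(2/h)$, so that
\begin{equation}\label{eq:log}
\mathcal I(T)\gtrsim\ln T/T .
\end{equation}
Hence $\Sigma\gtrsim\mathcal I(T)$ for large $T$. \hfill$\Box$

\section{Arbitrary initial measures}\label{sec:initial}

By Lemma~\ref{lem:erg}(i), there is $t_1$ such that the laws $P_{t_1}(x,\cdot)$ are within total variation distance $1/2$ of one another. Couple the process started from $\nu$ with a stationary copy, using a maximal coupling at the times $t_1,2t_1,\dots$ The two paths agree after a random time whose mean is at most $2t_1$. Their occupation measures $\mu_T$ and $\mu_T'$ therefore satisfy
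\[
\E[\W_2^2(\mu_T,\mu_T')]\le\frac{2t_1\,\mathrm{diam}(\cM)^2}T .
\]
By \eqref{eq:log}, this is $o(\mathcal I(T))$. The triangle inequality completes the proof of Theorem~\ref{thm:occ}.

The estimator $\widehat\mu_{T,h}$ uses only the path on $[T/2,T]$. The law of this path is within $Ce^{-cT}$ of the stationary law in total variation, uniformly in $u$ and $\nu$. Since the loss is bounded and $\cV(h)\gtrsim1$, the bound \eqref{eq:upper} holds for every $\nu$.

\section{Minimax lower bound}\label{sec:minimax}

We prove \eqref{eq:lower} by Assouad's method, using the bumps of Lemma~\ref{lem:bump} at many pairs of scales at once. The parameters are chosen in the following order: first a large integer $N$, then a small $\eps>0$, and then $T_0$.

\subsection{The family of bumps}

Let $h$ be the smallest element of $\D$ with $Th^{2\ell+2}\ge\cV(h)$. By Lemma~\ref{lem:S}, we have $Th^{2\ell+2}\asymp\cV(h)$ and $h^{4-d}\lesssim\cV(h)\lesssim h^{-d}$. Since $\ell\ge1$, it follows that
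\begin{equation}\label{eq:h}
\mathcal R_\ell(T)\lesssim\cV(h)/T,\qquad Th^d\gtrsim1,\qquad h\lesssim T^{-1/(2\ell+2+d)}.
\end{equation}

Call a pair $(\delta,r)$ a \emph{layer} if $r\in\D\cap[h,\sqrt h]$ and $\delta\in\D(r)$. By Lemma~\ref{lem:S}(iii) and $d\ge4$, the terms of \eqref{eq:VS} are nonincreasing in $r$. Those with $r\le\sqrt h$ therefore carry at least half of the sum, and \eqref{eq:SJ} gives
\[
\cV(h)\asymp\sum_{\text{layers}}r^2\delta^2\int_\cM\frac{\dd x}{J_{\delta,r}(x)} .
\]
Fix $i$ such that $\cM_i$ carries at least a fraction $1/m$ of the right side. In each layer, take a maximal $2$-separated subset of $\cM_i$ for $g_{\delta,r}$. Let $\alpha=(z_\alpha,\delta_\alpha,r_\alpha)$ index all these points, together with their layers, and write $J_\alpha=J_{\delta_\alpha,r_\alpha}(z_\alpha)$. By \eqref{eq:ball}, the number of points in a layer is between $c\int_{\cM_i}\dd x/J_{\delta,r}$ and $C\int_\cM\dd x/J_{\delta,r}$. Hence
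\begin{equation}\label{eq:count}
\sum_\alpha r_\alpha^2\delta_\alpha^2\asymp\cV(h).
\end{equation}

Let $(\varphi_\alpha,w_\alpha,e_\alpha)$ be given by Lemma~\ref{lem:bump}. Within a layer the supports are disjoint. Bumps in different layers overlap, but they are almost orthogonal.

\begin{lemma}\label{lem:bessel}
For fixed $t>0$ and all real numbers $c_\alpha$,
\[
\Big\|\sum_\alpha c_\alpha\varphi_\alpha\Big\|_{H^t}^2\lesssim\sum_\alpha c_\alpha^2r_\alpha^{-2t}J_\alpha .
\]
\end{lemma}

\begin{proof}
Fix $r$. Let $F_\delta$ and $A_\delta^2$ be the sums of $c_\alpha\varphi_\alpha$ and of $c_\alpha^2J_\alpha$ over the layer $(\delta,r)$. Let $D$ be a product of a fixed number of fields $rE_k$, possibly none. We have $[rE_k,\delta V_i^*]=\delta\,r[E_k,V_i^*]$, and $r[E_k,V_i^*]$ preserves adaptedness. By Lemma~\ref{lem:bump}(i), we can thus write
\[
D\varphi_\alpha=\delta(V_i^*\psi_1+\psi_2)
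\]
with $\psi_1,\psi_2$ adapted. For $\delta\le\delta'$, integration by parts gives
\[
|\langle DF_\delta,DF_{\delta'}\rangle|\lesssim\delta A_\delta\big(\|V_iDF_{\delta'}\|_2+\|DF_{\delta'}\|_2\big)\lesssim\frac\delta{\delta'}A_\delta A_{\delta'} .
\]
By Schur's test, $\|\sum_\delta F_\delta\|_{H^k}^2\le C_kr^{-2k}\sum_\delta A_\delta^2$ for every integer $k\ge0$. We sum over $r$ with Lemma~\ref{lem:sum}.
\end{proof}

\subsection{The hypercube of generators}

For a sign vector $\tau=(\tau_\alpha)$, define
\[
a_\alpha=\frac{\eps\,\delta_\alpha}{\sqrt{TJ_\alpha}},\qquad
q_\tau=p+\sum_\alpha\tau_\alpha a_\alpha\varphi_\alpha,\qquad
u_\tau=\frac1{q_\tau}\sum_\alpha\tau_\alpha a_\alpha w_\alpha ,
\]
and write $p_\tau=p_{u_\tau}$ and $\mu_\tau=\mu_{u_\tau}$.

\begin{lemma}\label{lem:cube}
For $N$ large, $\eps$ small and $T\ge T_0$, every $u_\tau$ belongs to $\cU_\ell(L)$, and $\|p_\tau-q_\tau\|_\infty\lesssim1/T$.
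\end{lemma}

\begin{proof}
In a layer $(\delta,r)$, Lemma~\ref{lem:S}(ii) gives $a_\alpha/\delta\lesssim\eps(T\delta r^{d-1})^{-1/2}$. The sum of these bounds over all layers is $O(\eps(Th^d)^{-1/2})$, which is $O(\eps)$ by \eqref{eq:h}. For small $\eps$ it follows that $q_\tau$ is a probability density bounded away from zero, and that
\begin{equation}\label{eq:bounds}
\|q_\tau-p\|_\infty+\|u_\tau\|_\infty\lesssim\eps,\qquad\|q_\tau\|_{\mathcal C^k}+\|u_\tau\|_{\mathcal C^k}\le C_kh^{-k}.
\end{equation}
In particular, we may assume $\|u_\tau\|_\infty\le L$. By Lemma~\ref{lem:bessel} and \eqref{eq:count},
\begin{equation}\label{eq:sob}
\|q_\tau-p\|_{H^\ell}^2\lesssim\frac{\eps^2}T\sum_\alpha r_\alpha^{-2\ell}\delta_\alpha^2\lesssim\frac{\eps^2\,\cV(h)}{Th^{2\ell+2}}\le\eps^2 .
\end{equation}

It remains to compare $q_\tau$ with the true invariant density. By \eqref{eq:FP},
\[
\cA_{u_\tau}^*q_\tau=e_\tau:=\sum_\alpha\tau_\alpha a_\alpha e_\alpha,\qquad\|e_\tau\|_\infty\lesssim h^{(\kappa N-1)/2},
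\]
where we used $r_\alpha\le\sqrt h$. For smooth $f$, we have $\int f(q_\tau-p_\tau)\,\dd x=-\int e_\tau R_{u_\tau}f\,\dd x$. Lemma~\ref{lem:erg}(i) gives $\|R_{u_\tau}f\|_\infty\lesssim\|f\|_\infty$, so
\[
\|p_\tau-q_\tau\|_{H^{-d}}\lesssim\|p_\tau-q_\tau\|_1\lesssim h^{(\kappa N-1)/2}.
\]
Fix an integer $k>\max(\ell,d/2)$. By Lemma~\ref{lem:erg}(ii) and \eqref{eq:bounds}, we have $\|p_\tau-q_\tau\|_{H^{2k+d}}\lesssim h^{-A}$, where the exponent $A$ does not depend on $N$. Interpolation yields
\[
\|p_\tau-q_\tau\|_{H^k}\lesssim h^{(\kappa N-1)/4-A/2}.
\]
By \eqref{eq:h}, this is $O(1/T)$ once $N$ is large enough. Together with \eqref{eq:bounds} and \eqref{eq:sob}, this proves the lemma.
\end{proof}

\subsection{Proof of the lower bound in Theorem~\ref{thm:minimax}}

Let $\mathbf P_\tau$ be the law on $[0,T]$ of the diffusion with generator $\cA_{u_\tau}$ and initial measure $\mu$, and let $\E_\tau$ be the corresponding expectation. Suppose that $\tau$ and $\tau'$ differ only at $\alpha$. Then $u_\tau-u_{\tau'}$ is supported in $B_{\delta_\alpha,r_\alpha}(z_\alpha,1)$, and it is $O(a_\alpha/\delta_\alpha)$ there by \eqref{eq:bounds}.

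The diffusion solves
\[
\dd X_t=\Big(V_0+2\sum_ju_jV_j\Big)(X_t)\,\dd t+\sqrt2\sum_jV_j(X_t)\circ\dd B^j_t .
\]
We apply Girsanov's theorem to the driving Brownian motion. Since $\mu\le2\mu_\tau$,
\[
\mathrm{KL}(\mathbf P_\tau\|\mathbf P_{\tau'})\le\E_\tau\int_0^T|u_\tau-u_{\tau'}|^2(X_t)\,\dd t\le2T\mu_\tau\big(|u_\tau-u_{\tau'}|^2\big)\lesssim\frac{Ta_\alpha^2J_\alpha}{\delta_\alpha^2}=\eps^2 .
\]
For small $\eps$, Pinsker's inequality shows that the two laws are within total variation distance $1/2$.

Let $f_\alpha=r_\alpha J_\alpha^{-1/2}\varphi_\alpha$. Lemma~\ref{lem:bump}(ii) and \eqref{eq:ball} give $\|\varphi_\alpha\|_2^2\asymp J_\alpha$. For the same pair $\tau,\tau'$, we thus have
\[
\langle q_\tau-q_{\tau'},f_\alpha\rangle^2\asymp\eps^2r_\alpha^2\delta_\alpha^2/T .
\]
The two-point bound now shows that any estimator $\widehat\tau$ satisfies
\begin{equation}\label{eq:two}
\E_\tau\langle q_{\widehat\tau}-q_\tau,f_\alpha\rangle^2+\E_{\tau'}\langle q_{\widehat\tau}-q_{\tau'},f_\alpha\rangle^2\gtrsim\eps^2r_\alpha^2\delta_\alpha^2/T .
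\end{equation}

Given an estimator $\widehat\mu$, let $\widehat\tau$ minimize $\tau\mapsto\W_2(\widehat\mu,\mu_\tau)$. By Lemma~\ref{lem:transport}(ii) and Lemma~\ref{lem:cube},
\[
\W_2^2(\widehat\mu,\mu_\tau)\ge\tfrac14\W_2^2(\mu_{\widehat\tau},\mu_\tau)\ge c\|q_{\widehat\tau}-q_\tau\|_{-1}^2-C/T^2 .
\]
Lemma~\ref{lem:bessel} with $t=1$ says that $\|\nabla\sum_\alpha c_\alpha f_\alpha\|_2^2\lesssim\sum_\alpha c_\alpha^2$. By duality,
\[
\|q_{\widehat\tau}-q_\tau\|_{-1}^2\gtrsim\sum_\alpha\langle q_{\widehat\tau}-q_\tau,f_\alpha\rangle^2 .
\]
We average over $\tau$, apply \eqref{eq:two} to each $\alpha$, and use \eqref{eq:count}. This gives
\[
\max_\tau\E_\tau\big[\W_2^2(\widehat\mu,\mu_\tau)\big]\ge c\,\eps^2\,\frac{\cV(h)}T-\frac C{T^2}.
\]
By \eqref{eq:h}, the right side is at least a constant multiple of $\mathcal R_\ell(T)$ for $T\ge T_0$. This proves \eqref{eq:lower}. \hfill$\Box$

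\appendix
\section{Proofs of the preliminary lemmas}\label{app}

\subsection{Proof of Lemma~\ref{lem:transport}}

Only (ii) and (iii) require a proof. For smooth $f$, let $F$ be the Hardy--Littlewood maximal function of $|\nabla f|$. The maximal theorem and the Poincar\'e inequality on balls give the following standard bounds \cite{HK}:
\begin{equation}\label{eq:maximal}
\begin{gathered}
\|F\|_2\lesssim\|\nabla f\|_2,\qquad
\Big|f(y)-\frac1{|\cB(y,r)|}\int_{\cB(y,r)}f\,\dd x\Big|\lesssim rF(y),\\
|f(x)-f(y)|\lesssim\rho(x,y)\,(F(x)+F(y)).
\end{gathered}
\end{equation}
Integrating the last inequality against an optimal coupling proves (ii).

In the same way, (iii) follows from the one-sided bound
\begin{equation}\label{eq:onesided}
|f(x)-f(y)|\lesssim tF(y)+t^2,\qquad t=\rho(x,y),
\end{equation}
in which we let $y$ have law $\mu$. Since $\|\nabla f\|_\infty\lesssim1$, it suffices to prove \eqref{eq:onesided} for small $t$. We use normal coordinates at $y$. The gradient of $\sum_{r\le t}f_r$ is $O(t)$. The gradient of $\sum_{r>t}f_r$ has second derivatives that are $O(1/t)$. On $\cB(y,t)$, the gradient of $f$ is therefore within $O(t)$ of an affine map. The supremum of the norm of an affine map over a ball is at most a constant times its average. Hence $\sup_{\cB(y,t)}|\nabla f|\lesssim F(y)+t$, which implies \eqref{eq:onesided}.

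\subsection{Proof of Lemma~\ref{lem:sum}}

Let $0<\beta<\min(t,k-t)$. By interpolation, $\|f_r\|_{H^{t\pm\beta}}\le r^{-t\mp\beta}A_r$. For $r\le r'$,
\[
|\langle f_r,f_{r'}\rangle_{H^t}|\le\|f_r\|_{H^{t-\beta}}\|f_{r'}\|_{H^{t+\beta}}\le(r/r')^\beta\,r^{-t}A_r\,(r')^{-t}A_{r'} .
\]
Schur's test concludes the proof.

\subsection{Proof of Lemma~\ref{lem:erg}}

Consider first $u=0$. The contraction semigroup $P_t$ on $\mathcal C^0(\cM)$ is compact for $t>0$, and its eigenfunctions are smooth. Suppose that $\cA f=\mathrm i\omega f$ with $\omega\in\R$. Then
\[
0=\mu(\cA|f|^2)=2\sum_{j=1}^m\mu(|V_jf|^2).
\]
By (H3), $V_jf=0$ for $j\ge1$, and hence $V_0f=\mathrm i\omega f$. Each field acts on $f$ as a scalar, so every bracket of two or more fields annihilates $f$. By (H1), $f$ is constant. The eigenvalue zero is semisimple because the semigroup is bounded. The spectral theory of compact semigroups \cite[Section~V.3]{EN} now gives $\|P_tf-\mu(f)\|_\infty\le Ce^{-ct}\|f\|_\infty$.

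Choose $t_1$ such that $P_{t_1}(x,A)\ge1/4$ whenever $\mu(A)\ge1/2$. If $\|u\|_\infty\le L$, Girsanov's theorem and the Cauchy--Schwarz inequality give $P_{t_1}(x,A)\le CP^u_{t_1}(x,A)^{1/2}$. Applying this to $A$ or to its complement, we obtain
\[
\sup_{x,y,A}|P^u_{t_1}(x,A)-P^u_{t_1}(y,A)|\le1-c .
\]
This yields the existence and uniqueness of $\mu_u$, and (i) for the supremum norm. The operator $f\mapsto P_t^uf-\mu_u(f)$ has norm at most two on $L^1(\mu_u)$. The $L^2$ bound follows by interpolation.

The density $p_u$ is smooth by hypoellipticity, and it satisfies $\cA^*p_u=-2\sum_jV_j^*(u_jp_u)$. Put
\[
n_t=\|p_u\|_{H^t}+\sum_{j=1}^m\|V_jp_u\|_{H^t}.
\]
For an integer $l\ge|t|+2$, the equation gives $\|\cA^*p_u\|_{H^t}\le C_t\|u\|_{\mathcal C^l}\,n_t$. We apply Proposition~\ref{prop:sub} to the fixed operator $\cA^*$ in a finite atlas, and find
\[
n_{t+\gamma}\le C_t(1+\|u\|_{\mathcal C^l})\,n_t .
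\]
Since $p_u$ is a probability density, $n_{-d-1}\le C$. Finitely many iterations prove (ii).

{\footnotesize
\begin{thebibliography}{99}
\bibitem{AKT} M. Ajtai, J. Koml\'os and G. Tusn\'ady. On optimal matchings. \emph{Combinatorica} 4 (1984).
\bibitem{AST} L. Ambrosio, F. Stra and D. Trevisan. A PDE approach to a 2-dimensional matching problem. \emph{Probab. Theory Related Fields} 173 (2019).
\bibitem{ABT} J. Angst, I. Bailleul and C. Tardif. Kinetic Brownian motion on Riemannian manifolds. \emph{Electron. J. Probab.} 20 (2015).
\bibitem{Bony} J.-M. Bony. Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es. \emph{Ann. Inst. Fourier} 19 (1969).
\bibitem{BB} M. Bramanti and L. Brandolini. \emph{H\"ormander Operators}. World Scientific, 2023.
\bibitem{DR} A. Dalalyan and M. Rei{\ss}. Asymptotic statistical equivalence for ergodic diffusions: the multidimensional case. \emph{Probab. Theory Related Fields} 137 (2007).
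\bibitem{DGY} S. Delattre, A. Gloter and N. Yoshida. Rate of estimation for the stationary distribution of stochastic damping Hamiltonian systems with continuous observations. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 58 (2022).
\bibitem{DS} N. Dexheimer and C. Strauch. Estimating the characteristics of stochastic damping Hamiltonian systems from continuous observations. \emph{Stochastic Process. Appl.} 153 (2022).
\bibitem{Divol} V. Divol. Measure estimation on manifolds: an optimal transport approach. \emph{Probab. Theory Related Fields} 183 (2022).
\bibitem{DGNT} V. Divol, H. Gu\'erin, D.-T. Nguyen and V. C. Tran. Measure estimation on a manifold explored by a diffusion process. arXiv:2410.11777.
\bibitem{EN} K.-J. Engel and R. Nagel. \emph{One-Parameter Semigroups for Linear Evolution Equations}. Springer, 2000.
\bibitem{FP} C. Fefferman and D. H. Phong. Subelliptic eigenvalue problems. In \emph{Conference on Harmonic Analysis in Honor of Antoni Zygmund}. Wadsworth, 1983.
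\bibitem{HK} P. Haj{\l}asz and P. Koskela. Sobolev met Poincar\'e. \emph{Mem. Amer. Math. Soc.} 145 (2000).
\bibitem{Hormander} L. H\"ormander. Hypoelliptic second order differential equations. \emph{Acta Math.} 119 (1967).
\bibitem{JS} D. Jerison and A. S\'anchez-Calle. Estimates for the heat kernel for a sum of squares of vector fields. \emph{Indiana Univ. Math. J.} 35 (1986).
\bibitem{Kohn} J. J. Kohn. Pseudo-differential operators and hypoellipticity. \emph{Proc. Sympos. Pure Math.} 23 (1973).
\bibitem{Loeper} G. Loeper. Uniqueness of the solution to the Vlasov--Poisson system with bounded density. \emph{J. Math. Pures Appl.} 86 (2006).
\bibitem{MT} M. Mariani and D. Trevisan. Wasserstein asymptotics for Brownian motion on the flat torus and Brownian interlacements. arXiv:2307.10325.
\bibitem{NSW} A. Nagel, E. M. Stein and S. Wainger. Balls and metrics defined by vector fields I: basic properties. \emph{Acta Math.} 155 (1985).
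\bibitem{NB} J. Niles-Weed and Q. Berthet. Minimax estimation of smooth densities in Wasserstein distance. \emph{Ann. Statist.} 50 (2022).
\bibitem{PP} G. Pag\`es and F. Panloup. Convergence rate of the occupation measure of classes of ergodic processes toward their invariant distribution in mean Wasserstein distance. arXiv:2605.05986.
\bibitem{Peyre} R. Peyre. Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance. \emph{ESAIM Control Optim. Calc. Var.} 24 (2018).
\bibitem{Street} B. Street. Multi-parameter Carnot--Carath\'eodory balls and the theorem of Frobenius. \emph{Rev. Mat. Iberoam.} 27 (2011).
\bibitem{TW} T. Tao and J. Wright. $L^p$ improving bounds for averages along curves. \emph{J. Amer. Math. Soc.} 16 (2003).
\bibitem{TWZ} D. Trevisan, F.-Y. Wang and J.-X. Zhu. Wasserstein asymptotics for empirical measures of diffusions on four dimensional closed manifolds. arXiv:2410.21981.
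\bibitem{Wang23} F.-Y. Wang. Convergence in Wasserstein distance for empirical measures of non-symmetric subordinated diffusion processes. arXiv:2301.08420.
\bibitem{Wang24} F.-Y. Wang. Asymptotics in Wasserstein distance for empirical measures of Markov processes. arXiv:2411.12996.
\bibitem{WWZ} F.-Y. Wang, B. Wu and J.-X. Zhu. Sharp $L^q$-convergence rate in $p$-Wasserstein distance for empirical measures of diffusion processes. arXiv:2408.09116.
\bibitem{WZ} F.-Y. Wang and J.-X. Zhu. Limit theorems in Wasserstein distance for empirical measures of diffusion processes on Riemannian manifolds. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 59 (2023).
\end{thebibliography}
}

\end{document}
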